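\documentclass[10pt]{article}
\usepackage[plain]{fullpage}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}[theorem]
\newtheorem*{restated}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newenvironment{proofclaim}
  {\par\noindent{\it Proof of claim}. }{\hfill$\lozenge$\par\medskip}

\newcommand{\dic}{\vec{\chi}}
\newcommand{\bid}{\overleftrightarrow}

\title{A short proof of the strengthened Directed Brooks' Theorem\\
by rotating colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a digraph $D$, let $\Delta_{\min}(D)$ be the least $k$ such that every
vertex has in-degree at most $k$ or out-degree at most $k$.
Picasarri-Arrieta proved that, if $D$ has dichromatic number larger than
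$k=\Delta_{\min}(D)\geq 2$, then $D$ contains a digon when $k=2$, and the
directed join of two bidirected complete graphs with $k+1$ vertices in total
when $k\geq 3$. His proof is a reduction to the Directed Brooks' Theorem.

We give a one-page proof that uses no earlier result, not even Brooks' Theorem
for graphs. It leaves one vertex uncoloured and rotates the colours around a
cycle through this vertex. The same argument proves the Directed Brooks'
Theorem.
\end{abstract}

\section{Introduction}

\subsection{Graph colouring}

A graph of maximum degree $k$ can be properly coloured with $k+1$ colours,
one vertex at a time. Brooks determined when one colour can be saved.

\begin{theorem}[Brooks~\cite{brooks}]\label{thm:brooks}
A connected graph of maximum degree $k$ is $k$-colourable unless it is
complete or an odd cycle.
\end{theorem}

Many proofs are collected in the survey of Cranston and Rabern~\cite{CR}.
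A more recent and very short one is due to Zaj\k{a}c~\cite{zajac}, who avoids
all discussion of cutsets by working with a maximal path.

\subsection{Digraph dicolouring}

Our digraphs are finite and have no loops or parallel arcs. A \emph{digon} is
a directed cycle of length two, and a digraph without digons is an
\emph{oriented graph}. Turning each edge of a graph $G$ into a digon gives the
\emph{bidirected graph} $\bid{G}$. We write $N^+(v)$ and $N^-(v)$ for the out-
and in-neighbourhood of a vertex $v$, and $d^+(v)$ and $d^-(v)$ for their
sizes. The maximum degree has the two directed analogues
\[
\Delta_{\max}(D)=\max_{v\in V(D)}\max\{d^+(v),d^-(v)\}
\quad\text{and}\quad
\Delta_{\min}(D)=\max_{v\in V(D)}\min\{d^+(v),d^-(v)\}.
\]
Following Neumann-Lara~\cite{NL}, a \emph{$k$-dicolouring} of $D$ gives each
vertex a colour in $\{1,\dots,k\}$ so that no directed cycle is monochromatic.
The least $k$ for which one exists is the \emph{dichromatic number} $\dic(D)$.

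The following extension of Theorem~\ref{thm:brooks} appears in a paper of
Mohar~\cite{mohar}. Harutyunyan and Mohar~\cite{HM} deduced it from a
structure theorem for list dicolourings, and Aboulker and Aubian~\cite{AA}
found four further proofs. We omit the immediate case $k\leq 1$.

\begin{theorem}[{\sc Directed Brooks' Theorem}]\label{thm:directed}
Let $D$ be a connected digraph with $\Delta_{\max}(D)=k\geq 2$ and
$\dic(D)>k$. Then $D$ is a bidirected odd cycle if $k=2$, and $D$ is
$\bid{K_{k+1}}$ if $k\geq 3$.
\end{theorem}

With $\Delta_{\min}$ in place of $\Delta_{\max}$, recognising the extremal
digraphs is NP-hard~\cite{AA}. The main theorem of
Picasarri-Arrieta~\cite{PA} shows that they nevertheless contain a small dense
subdigraph. The \emph{directed join} $D_1\Rightarrow D_2$ of two possibly empty
digraphs is their disjoint union together with an arc from each vertex of
$D_1$ to each vertex of $D_2$.

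\begin{theorem}[Picasarri-Arrieta~\cite{PA}]\label{thm:main}
Let $k\geq 2$, and let $D$ be a digraph with $\Delta_{\min}(D)\leq k$ and
$\dic(D)>k$.
\begin{itemize}
\item If $k=2$, then $D$ contains a digon.
\item If $k\geq 3$, then $D$ contains $\bid{K_r}\Rightarrow\bid{K_s}$ as a
subdigraph, for some $r,s\geq 0$ with $r+s=k+1$.
\end{itemize}
\end{theorem}

Both outcomes contain a digon, so $\dic(\vec G)\leq\Delta_{\min}(\vec G)$ for
every oriented graph $\vec G$ with $\Delta_{\min}(\vec G)\geq 2$.

The proof in~\cite{PA} changes the arcs across a partition of $V(D)$ and checks
that the new digraph is still not $k$-dicolourable. It then shows by double
counting that a critical subdigraph is regular, and applies
Theorem~\ref{thm:directed}. This reduction is brief, but it leaves the
colouring problem itself to Theorem~\ref{thm:directed}, whose proofs take
considerably more work. For instance, the first proof in~\cite{AA} analyses
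small cutsets and blocks, and also relies on Theorem~\ref{thm:brooks}. The
second is a double induction, on the degree and on the order, which must first
exclude the extremal digraphs minus an arc or a digon.

In Section~\ref{sec:proof} we prove Theorem~\ref{thm:main} from the
definitions. The proof needs no regularity step, no cutsets and no induction
on $k$, and the cases $k=2$ and $k\geq 3$ separate only in its last lines.
Theorems~\ref{thm:brooks} and~\ref{thm:directed} come out as by-products
(Remark~\ref{rem:brooks}).

\medskip

Several ingredients are borrowed. Shifting colours around a cycle through an
uncoloured vertex goes back to Gallai's work on critical graphs~\cite{gallai},
and was used for digraphs by Harutyunyan and Mohar~\cite{HM}. The cycle in
Claim~\ref{cl:closed} is chosen as in Zaj\k{a}c's proof~\cite{zajac}. The
partition $(X,Y)$, and the way the final subdigraph is read from it, come
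from~\cite{PA}. The use of an auxiliary digraph to pass from $\Delta_{\min}$ to
the maximum out-degree was formalised by Kawarabayashi and
Picasarri-Arrieta~\cite{KP} (see also~\cite{HKPP}). The step we have not seen
elsewhere is Claim~\ref{cl:key}. There, rotating around a cycle and around one
shortcut of it determines every chord of the cycle, and this replaces the
structural analysis of the earlier proofs.

\section{Proof of the strengthened Directed Brooks' Theorem}\label{sec:proof}

We recall the statement.

\begin{restated}
Let $k\geq 2$, and let $D$ be a digraph with $\Delta_{\min}(D)\leq k<\dic(D)$.
Then $D$ contains a digon if $k=2$, and some $\bid{K_r}\Rightarrow\bid{K_s}$
with $r+s=k+1$ if $k\geq 3$.
\end{restated}

\begin{proof}
Deleting vertices does not increase $\Delta_{\min}$, so we may assume that
$D-v$ is $k$-dicolourable for every vertex $v$. We call a $k$-dicolouring of
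$D-v$ a \emph{colouring with hole $v$}. Let $X=\{v\mid d^+(v)\leq k\}$ and
$Y=V(D)\setminus X$, and put
\[
S(v)=N^+(v)\ \text{ for } v\in X,
\qquad
S(v)=N^-(v)\ \text{ for } v\in Y.
\]
Then $|S(v)|\leq k$, and every directed cycle of $D$ through $v$ meets $S(v)$.

\begin{claim}\label{cl:slide}
In a colouring with hole $v$, each of the $k$ colours appears exactly once on
$S(v)$; in particular $|S(v)|=k$. For any $w\in S(v)$, moving the colour of
$w$ to $v$ gives a colouring with hole $w$.
\end{claim}
\begin{proofclaim}
Giving $v$ a colour absent from $S(v)$ creates no monochromatic directed
cycle. As $\dic(D)>k$, no colour is absent, and as $|S(v)|\leq k$, none is
repeated. So once $w$ is uncoloured, its former colour is absent from $S(v)$
and can be given to $v$.
\end{proofclaim}

Let $H$ be the digraph on $V(D)$ in which the out-neighbourhood of each vertex
$v$ is $S(v)$. Colourings always refer to $D$, and Claim~\ref{cl:slide} says
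that the hole can slide along any arc of $H$.

Suppose that the hole lies on a directed cycle $C$ of $H$. Reading the colours
along $C$, and skipping the hole, gives a cyclic \emph{word} with $|V(C)|-1$
letters. Sliding the hole along $C$ changes neither this cyclic word nor the
colours outside $C$. If $C=v_0v_1\cdots v_\ell v_0$ and the hole $\circ$ makes
one full turn from $v_0$, the colours of $(v_0,\dots,v_\ell)$ change as follows:
\[
(\circ,a_1,a_2,\dots,a_\ell)
\ \xrightarrow{\ \ell\text{ slides}\ }\
(a_1,a_2,\dots,a_\ell,\circ)
\ \xrightarrow{\ 1\text{ slide}\ }\
(\circ,a_2,\dots,a_\ell,a_1).
\]
By sliding to a chosen vertex and then making full turns, we see that
\begin{equation}\tag{R}\label{eq:R}
\text{the hole can be put on any $v\in V(C)$, with any chosen letter of the
word on the successor of $v$.}
\end{equation}
We say that an arc $vz$ of $H$ \emph{leaves} $C$ if $v\in V(C)$ and
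$z\notin V(C)$, and that $C$ is \emph{closed} if no arc of $H$ leaves it.

\begin{claim}\label{cl:leave}
If the hole lies on a directed cycle $C$ of $H$ and the arc $vz$ leaves $C$,
then the colour of $z$ does not appear on $C$.
\end{claim}
\begin{proofclaim}
Otherwise, use~\eqref{eq:R} to put the hole on $v$ and this colour on the
successor of $v$. The colour then appears twice on $S(v)$, contradicting
Claim~\ref{cl:slide}.
\end{proofclaim}

\begin{claim}\label{cl:closed}
$H$ has a closed directed cycle.
\end{claim}
\begin{proofclaim}
Let $u$ be the last vertex of a longest directed path of $H$. All of $S(u)$
lies on this path, so the arc from $u$ to the earliest vertex of $S(u)$
completes a directed cycle $C$ containing $u$ and $S(u)$. In a colouring with
hole $u$, every colour appears on $C$ by Claim~\ref{cl:slide}. Hence no arc
leaves $C$, by Claim~\ref{cl:leave}.
\end{proofclaim}

\begin{claim}\label{cl:key}
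Let $C$ be a closed directed cycle of $H$. For every $v\in V(C)$, the set
$S(v)$ consists of the successor of $v$ and the $k-1$ vertices immediately
before $v$ on $C$. Moreover, in any colouring with hole on $C$, any $k$
consecutive letters of the word are pairwise distinct.
\end{claim}
\begin{proofclaim}
Fix a colouring with hole on $C$, and write $C=v_0v_1\cdots v_\ell v_0$ with
$v_0=v$. Since $C$ is closed and $k\geq 2$, there is a least index $b\geq 2$
with $v_b\in S(v)$. Let $T=\{v_b,\dots,v_\ell\}$, so that
$S(v)\subseteq\{v_1\}\cup T$.

The arc $v_0v_1$ leaves the directed cycle $v_0v_b\cdots v_\ell v_0$ of $H$
(a digon if $b=\ell$). By Claim~\ref{cl:leave}, in every colouring with hole
$v_0$, the colour of $v_1$ does not appear on $T$. That is, in the word of
$C$, the letter on $v_1$ differs from the $|T|$ letters immediately before it.
By~\eqref{eq:R} any letter can be put on $v_1$, so every letter differs from
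the $|T|$ letters immediately before it.

Thus any $|T|+1$ consecutive letters are pairwise distinct, and so
$|T|+1\leq k$. Since $\{v_1\}\cup T$ contains the $k$ vertices of $S(v)$, we
get $S(v)=\{v_1\}\cup T$ and $|T|+1=k$.
\end{proofclaim}

Now let $C=v_0v_1\cdots v_\ell v_0$ be a closed directed cycle of $H$. By
Claim~\ref{cl:key}, each vertex of $C$ has an arc of $H$ to its predecessor.
So the reverse of $C$ is also a closed directed cycle of $H$.

\begin{itemize}
\item Suppose that $k=2$. By Claim~\ref{cl:key} the two colours alternate in
the cyclic word, so its length $\ell$ is even and $C$ is odd. Hence two
consecutive vertices $v,w$ of $C$ lie both in $X$ or both in $Y$. As
$w\in S(v)$ and $v\in S(w)$, they form a digon of $D$.

\item Suppose that $k\geq 3$. Claim~\ref{cl:key} gives
$S(v_0)=\{v_1\}\cup\{v_{\ell-k+2},\dots,v_\ell\}$ when applied to $C$, and
$v_2\in S(v_0)$ when applied to the reverse of $C$. Hence $\ell\leq k$. Since
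$C$ is closed, it has exactly $k+1$ vertices, and $S(v)=V(C)\setminus\{v\}$ for
every $v\in V(C)$. So, in $D$, each vertex of $V(C)\cap X$ has an arc to every
other vertex of $C$, and each vertex of $V(C)\cap Y$ has an arc from every
other vertex of $C$. These arcs form $\bid{K_r}\Rightarrow\bid{K_s}$ with
$r=|V(C)\cap X|$ and $s=|V(C)\cap Y|$. \qedhere
\end{itemize}
\end{proof}

\begin{remark}\label{rem:brooks}
Let $D$ be as in Theorem~\ref{thm:directed}. In the proof above $Y$ is then
empty, so $H$ is a subdigraph of $D$. On $V(C)$ we found in $H$ a bidirected
odd cycle if $k=2$, and $\bid{K_{k+1}}$ if $k\geq 3$. All in- and out-degrees
in this subdigraph already equal $\Delta_{\max}(D)$, so it is the whole of the
connected digraph $D$. This proves Theorem~\ref{thm:directed}. Taking
$D=\bid{G}$ gives Theorem~\ref{thm:brooks}, which is trivial for $k\leq 1$.
\end{remark}

\section{Further research}

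Our proof depends on there being as many colours as vertices in $S(v)$. With
one colour fewer, a colour may be repeated on $S(v)$, and the hole need not be
able to slide along every arc of $H$. In that range, Harutyunyan,
Kawarabayashi, Picasarri-Arrieta and Puig i Surroca~\cite{HKPP} proved the
following for all large $k$: if $\Delta_{\min}(D)\leq k$ and every bidirected
complete graph in $D$ has fewer than $(k-1)/2$ vertices, then
$\dic(D)\leq k-1$. Their proof relies on the probabilistic method.

\begin{question}
Can this bound be proved by sliding and rotating colours, with a small
explicit threshold on $k$?
\end{question}

\end{document}
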